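\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\tot}[1]{\left\langle #1\right\rangle}

\title{Envy-Free Pricing in Large Markets Beyond Uniform Valuations:\\
Tight Approximation Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller with convex production costs posts one price per item to a continuum of buyers, each of whom considers an arbitrary set of at most $k$ items. Without assumptions on the values, revenue is hard to approximate within $k^{1-\epsilon}$, even for unit-demand buyers. Anshelevich, Kar and Sekar avoided this barrier for buyers who value everything they desire equally. We determine the approximability of the problem when values instead vary independently from item to item.

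For arbitrary subadditive buyers we give a $(2+o(1))\ln k$ approximation. We assume only that single-item values are pairwise independent, with marginals that do not depend on the buyer's type. For buyers who are additive up to arbitrary downward-closed constraints and have independent monotone hazard rate values, the ratio falls to $(1+o(1))\ln\ln k$, measured against the optimum welfare. We prove that it is NP-hard to achieve $(1-\epsilon)\ln k$ in the first setting and $(1-\epsilon)\ln\ln k$ in the second. Finally, if the uniform peak condition of Anshelevich et al.\ is imposed item by item, revenue and welfare can be approximated simultaneously within constant factors.
\end{abstract}

\section{Introduction}

Which features of a large market allow a seller to find good prices? In envy-free pricing, the seller posts a price on each item and every buyer takes a set that maximizes her utility. The difficulty comes from the overlap between buyers' interests. A low price that attracts one group also lets another group avoid the expensive items that it would otherwise have bought. If each buyer considers at most $k$ items, this effect makes revenue hard to approximate within $k^{1-\epsilon}$, even when each buyer wants a single item~\cite{CLN13}.

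Two approaches to this barrier are known. Bayesian pricing assumes that values are independent across items~\cite{CHK07,RW15}. This leaves no room for groups of buyers with different interests, since a mixture of such groups is highly correlated. Anshelevich, Kar and Sekar~\cite{AKS15} keep the groups and their item sets arbitrary, add production costs, and restrict the demand curves. Their buyers, however, have \emph{uniform valuations}: a single number describes the value of every item that a buyer desires.

This paper treats markets with both features. The interests of the groups are arbitrary, and buyers have different values for different items and may want many of them. We obtain approximation ratios that depend only on $k$ and are exponentially or doubly exponentially smaller than the worst-case bound. We also prove matching lower bounds.

\subsubsection*{Our Model}

A monopolist can produce $y$ units of item $j$ at a convex cost $C_j(y)$. Buyers are infinitesimal and fall into finitely many types. A type specifies a set $S_i$ of at most $k$ items, together with a distribution over valuations on $S_i$. The seller cannot charge different prices to different types. The two applications proposed in~\cite{AKS15} show why non-uniform valuations matter.

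\begin{enumerate}
\item \textbf{Vehicle Charging.} A driver's schedule determines the time slots she can use. Among these she finds some more convenient than others, and she may need several.
\item \textbf{Advertising.} A campaign determines the relevant placements. Their values differ, and overlapping audiences make the value of a set of placements subadditive.
\end{enumerate}

\subsection{Our Results}

Table~\ref{tab} summarizes our bounds. All of the algorithms allow arbitrary sets $S_i$ and arbitrary convex costs, including limited supply. Both lower bounds hold with zero costs.

\begin{table}[h]
\centering\small
\begin{tabular}{llll}
\hline
Buyers & Single-item values & Ratio & NP-hard\\
\hline
Subadditive & pairwise independent & $(2+o(1))\ln k$ & $(1-\epsilon)\ln k$\\
Constrained additive & independent, MHR & $(1+o(1))\ln\ln k$ & $(1-\epsilon)\ln\ln k$\\
Constrained additive & independent, item peaks & $12$ & \\
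\hline
\end{tabular}
\caption{In the first two rows, the distribution of an item's value is shared by all types that consider it. In the third row it may depend on the type.}
\label{tab}
\end{table}

Our first result (Theorem~\ref{thm:sub}) places no condition on the value of a set of two or more items other than monotonicity and subadditivity. The guarantee holds against a seller who may post different prices to different types. With zero costs, it holds against a seller who may offer each type its own menu of lotteries.

Our second result (Theorem~\ref{thm:mhr}) concerns buyers who are additive up to a type-dependent downward-closed constraint. This includes general unit-demand buyers. Here the benchmark is the optimum welfare, and any fixed fraction of that welfare below one can be preserved at a constant-factor cost in revenue.

Our third result (Theorem~\ref{thm:hard}) shows that the first bound is optimal up to a factor of two and that the second has the optimal leading constant. The $\ln\ln k$ lower bound holds for unit-demand buyers with i.i.d.\ exponential values. Thus a monotone hazard rate (MHR) alone cannot yield a constant factor.

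Two ideas drive these results.
\begin{enumerate}
\item Each item has its own price scale, and it suffices to search over one common multiplier of these scales. The useful range of the multiplier is polynomial in $k$ in general, logarithmic in $k$ under MHR, and constant under item peaks. The approximation ratio is the logarithm of this range.
\item It is NP-hard to tell whether the sets $S_i$ let the seller separate high-value types from low-value types almost perfectly, or whether high types can always imitate low types. In the second case, a one-dimensional incentive argument bounds the revenue of every pricing.
\end{enumerate}

\subsection{Related Work}

Guruswami et al.~\cite{GHKKKM05} gave logarithmic approximations for envy-free pricing, and Cheung and Swamy~\cite{CS08} developed an LP-based approach for limited supply. These ratios grow with the number of buyers or with the supply. Chalermsook, Laekhanukit and Nanongkai~\cite{CLN13} proved the $k^{1-\epsilon}$ hardness quoted above, for large constant $k$ and assuming $\mathrm{NP}\neq\mathrm{ZPP}$. See~\cite{CHLT26} for recent work on buyers who purchase their cheapest acceptable item.

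The closest work is that of Anshelevich, Kar and Sekar. In~\cite{AKS15} they obtain a $1.88$-approximation for unit-demand buyers with uniform valuations, when the inverse demand curves are log-concave and share one peak. In~\cite{AKS16} they treat buyers who have one common value for several bundles. Our assumptions are incomparable with theirs, since uniform valuations are perfectly correlated across items. In particular, we do not improve the constant $1.88$ in their model. Production costs also appear in~\cite{BGMS11,CZ19}.

For a single type with independent values, item pricing is a constant approximation for a unit-demand buyer~\cite{CHK07}, with an approximation scheme under MHR~\cite{CD11}. For an additive buyer it loses a factor of $\Theta(\log k)$ against the optimal mechanism~\cite{HN17,LY13}. Adding the grand bundle restores a constant factor for additive buyers~\cite{BILW14} and for valuations that are subadditive over independent items~\cite{RW15}. These results do not apply to mixtures of types.

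We use several known techniques. Searching over a scaling of a price vector comes from~\cite{BBM08,CTT19}, and equilibria with reserve prices come from~\cite{GHKKKM05}. The separation of values into a core and a tail follows~\cite{LY13,BILW14}. The discounting step in Lemma~\ref{lem:mech} is a standard argument attributed to Nisan; see~\cite{RW15}. Lemma~\ref{lem:sets} is a bounded-size form of the hardness of agnostically learning disjunctions~\cite{FGKP09}. We prove it because we need a bound on the set sizes.

\section{Model and Preliminaries}

Type $i$ has mass $n_i$ and considers a set $S_i$ of at most $k$ items, where $k\ge 2$. Let $n(j)>0$ be the total mass of the types that consider item $j$. For a quantity $f$ that depends on a buyer, we write $\tot{f}=\sum_i n_i\E_i[f]$ for its total over the market. We assume the following throughout.

\begin{enumerate}
\item A buyer of type $i$ has a random monotone subadditive valuation $v$ on the subsets of $S_i$, with $v(\emptyset)=0$. Each $v_j=v(\{j\})$ has a finite mean.
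\item Each cost $C_j:[0,\infty)\to[0,\infty]$ is convex, non-decreasing, lower semicontinuous and finite near $0$, with $C_j(0)=0$. We write $C(y)=\sum_jC_j(y_j)$.
\end{enumerate}

\noindent\textbf{Envy-Free Solutions.}
An allocation gives each buyer a possibly random set $X\subseteq S_i$, and uses $y_j=\tot{\ind{j\in X}}$ units of item $j$. Prices are non-negative, and an infinite price withholds an item. A solution $(p,X)$ is \emph{envy-free} if each buyer's set maximizes $v(X)-p(X)$. As usual, the solution specifies how ties are broken. Its \emph{profit} is $\pi=p\cdot y-C(y)$, and its \emph{welfare} is $\tot{v(X)}-C(y)$. As in~\cite{AKS15}, revenue is always net of costs.

\medskip\noindent\textbf{Optimal Solutions.}
Let $\pi^{opt}$ be the optimum envy-free profit and $SW^*$ the optimum welfare. Let $\pi^{disc}$ be the optimum profit when each type may be given its own price vector. Then $\pi^{opt}\le\pi^{disc}\le SW^*$. Define
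\[
U(p)=\tot{\max_X\,\bigl(v(X)-p(X)\bigr)},\qquad
C_j^\dagger(q)=\sup_{y\ge0}\,\bigl(qy-C_j(y)\bigr),\qquad
C^\dagger(p)=\sum_jC_j^\dagger(p_j).
\]
The following fact about large markets is standard; see also~\cite{AWW13}.

\begin{proposition}\label{prop:eq}
For all finite $p\ge0$ we have $SW^*\le U(p)+C^\dagger(p)$. There is an envy-free solution $(p,X)$ with profit $C^\dagger(p)$. Its welfare is $U(p)+C^\dagger(p)=SW^*$, and we call it an \emph{equilibrium}.
\end{proposition}
\begin{proof}
For the inequality, add and subtract $p\cdot y$ in the welfare of any allocation. Since each $C_j$ is finite near $0$, the function $U+C^\dagger$ has a minimizer $p\ge0$. The function $U$ is finite and convex, and its subgradients at $p$ are the vectors $-y$ of the envy-free allocations at $p$. Optimality therefore gives such a $y$ for which each $p_j$ maximizes $qy_j-C_j^\dagger(q)$ over $q\ge0$. By biconjugacy, this maximum equals $C_j(y_j)$.
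\end{proof}

\noindent\textbf{Equilibria with Markups.}
Let $D$ be a profile of costs with $D_j\ge C_j$, and let $t\ge0$ be a vector of markups. We write $\mathrm{Eq}_D(t)$ for an equilibrium under the costs $D_j(y)+t_jy$, and $W_D(t)$ for the optimum welfare under those costs. The profit and welfare of $\mathrm{Eq}_D(t)$ are always measured with the true costs $C$.

\begin{lemma}\label{lem:step}
The welfare of $\mathrm{Eq}_D(t)$ is at least $W_D(t)$. Moreover, for every $\gamma>0$,
\[
W_D(t)-W_D((1+\gamma)t)\le\gamma\,\pi(\mathrm{Eq}_D(t)).
\]
\end{lemma}
\begin{proof}
The first claim holds because the true costs are smaller. If the equilibrium has prices $p$ and quantities $y$, then $p\cdot y-D(y)-t\cdot y\ge0$, so its true profit is at least $t\cdot y$. Evaluating its allocation at the larger markups gives $W_D((1+\gamma)t)\ge W_D(t)-\gamma\,t\cdot y$.
\end{proof}

\section{Large Markets with Subadditive Valuations}\label{sec:sub}

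In this section, the distribution of $v_j$ is the same for all types that consider $j$, and within each type the values $v_j$ are pairwise independent. The distributions are otherwise arbitrary.

Let $Q_j(z)=\sup\{x:\Pr[v_j\ge x]\ge z\}$. By splitting atoms with independent randomness, we may write $v_j=Q_j(\omega_j)$, where the ranks $\omega_j$ are uniform on $(0,1)$ and pairwise independent. Set
\[
\gamma=\min\{1/2,\,1/\ln k\},\qquad \rho=\gamma/k^2,\qquad N=\lceil\log_{1+\gamma}(1/\rho)\rceil .
\]
Then $\gamma N=(2+o(1))\ln k$. An item $j\in S_i$ is in a buyer's \emph{tail} if $\omega_j\le\rho$. A buyer with an empty tail is \emph{ordinary}. Let $W^\circ$ be the optimum welfare of the market that contains only the ordinary buyers. To measure the profit available from tails, define
\[
G_j=\max_{0\le z\le\rho}\bigl\{n(j)\,z\,Q_j(z)-C_j(n(j)z)\bigr\},\qquad G=\sum_jG_j .
\]
The expression is $0$ at $z=0$ and is upper semicontinuous, so a maximizer $z_j$ exists.

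\begin{algorithm}[h]
\caption{Pricing for Subadditive Buyers}\label{alg:sub}
\begin{algorithmic}[1]
\STATE Find an optimal allocation $X^\circ$ for the ordinary buyers, with quantities $y^\circ$.
\STATE For items with $y_j^\circ>0$, set $a_j=C_j(y_j^\circ)/y_j^\circ$ and $\tau_j=(Q_j(\rho)-a_j)^+$.
\STATE Set $D_j(y)=a_jy$ for $y\le y_j^\circ$, and $D_j(y)=\infty$ for $y>y_j^\circ$.
\STATE Withholding the items with $y_j^\circ=0$, compute $\mathrm{Eq}_D((1+\gamma)^{-s}\tau)$ for $s=1,\dots,N$.
\STATE Form the \emph{tail pricing} $p_j=Q_j(z_j)$, with $p_j=\infty$ if $z_j=0$.
\STATE Return the most profitable of these $N+1$ solutions.
\end{algorithmic}
\end{algorithm}

Convexity gives $D_j\ge C_j$. Let $\pi_0$ be the profit of the tail pricing, and let $\pi_1,\dots,\pi_N$ be the profits of the equilibria. We first show that these solutions recover $G$ and $W^\circ$.

\begin{lemma}\label{lem:tail}
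The tail pricing has an envy-free allocation with $\pi_0\ge(1-\gamma)G$.
\end{lemma}
\begin{proof}
An item with $\omega_j>z_j$ has $v_j\le p_j$. By subadditivity, removing it from a set does not lower the buyer's utility. We may therefore give each buyer an optimal set inside $\{j:\omega_j\le z_j\}$, and give her $j$ whenever this set is $\{j\}$. Pairwise independence and a union bound give
\[
(1-k\rho)\,n(j)z_j\le y_j\le n(j)z_j .
\]
By convexity, selling a fraction $\theta$ of the quantity $n(j)z_j$ at price $p_j$ earns at least $\theta G_j$. Finally, $k\rho\le\gamma$.
\end{proof}

\begin{lemma}\label{lem:core}
$W^\circ\le G+\gamma\sum_{s=1}^N\pi_s$.
\end{lemma}
\begin{proof}
Let $X'$ be an allocation that attains $W_D(\tau)$, with quantities $y'\le y^\circ$. By subadditivity, we may assume that it gives $j$ only to buyers with $v_j>a_j+\tau_j\ge Q_j(\rho)$. In particular, it gives nothing to ordinary buyers.

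Form a new allocation as follows. Non-ordinary buyers receive $X'$. Ordinary buyers receive $X^\circ$, after each item $j$ is deleted independently with probability $y_j'/y_j^\circ$. The total quantities are exactly $y^\circ$. Each deletion of $j$ loses value at most $v_j\le Q_j(\rho)\le a_j+\tau_j$. Hence, for every $t\ge0$,
\begin{align*}
W_D(t)&\ge\tot{v(X')}-(a+\tau)\cdot y'+\tot{v(X^\circ)}-(a+t)\cdot y^\circ\\
&=W_D(\tau)+W^\circ-t\cdot y^\circ .
\end{align*}
Taking $z=\rho y_j^\circ/n(j)\le\rho$ in the definition of $G_j$, and using $G_j\ge0$, shows that $G_j\ge\rho\tau_jy_j^\circ$. For $t=(1+\gamma)^{-N}\tau\le\rho\tau$ we therefore obtain $W_D(t)-W_D(\tau)\ge W^\circ-G$. Applying Lemma~\ref{lem:step} $N$ times bounds the left side by $\gamma\sum_{s=1}^N\pi_s$.
\end{proof}

It remains to bound the optimum in terms of $W^\circ$ and $G$. To replace convex costs by linear ones, define
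\[
r_j(c)=\sup_{0\le z\le\rho}z\,(Q_j(z)-c).
\]

\begin{lemma}\label{lem:dual}
For each $j$ there is a $c_j'\ge0$ with $n(j)r_j(c_j')\le G_j$ and $C_j^\dagger(c_j')\le G_j$.
\end{lemma}
\begin{proof}
We drop the index $j$. The function $r$ is continuous and non-increasing, and it tends to $0$ because $r(c)\le\E(v-c)^+$. If $G=0$, then $Q(z)\le C(nz)/(nz)$ for $0<z\le\rho$, so $Q$ is bounded and $r$ is eventually zero. In either case there is a least $c'\ge0$ with $nr(c')\le G$.

Suppose that $C^\dagger(c')>G$. Then there are $y>0$ and $0\le c<c'$ with $cy-C(y)>G$. By the choice of $c'$, some $z\le\rho$ has $nz(Q(z)-c)>G$. If $nz\le y$, convexity gives $C(nz)\le c\,nz$, and hence $nzQ(z)-C(nz)>G$. If $nz>y$, then $Q(y/n)\ge Q(z)>c$, and hence $yQ(y/n)-C(y)>G$. Both conclusions contradict the definition of $G$.
\end{proof}

\begin{lemma}\label{lem:disc}
$\pi^{disc}\le W^\circ/(1-\gamma)+2G$.
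\end{lemma}
\begin{proof}
Let $U^\circ$ denote the function $U$ for the ordinary buyers. Fix $c\ge0$ and a type $i$, and put $m_j=\E[(v_j-c_j)^+\ind{\omega_j>\rho}]$. Conditioned on $\omega_j$, the probability that another item is in the tail is at most $k\rho$. Non-ordinary buyers thus contribute at most $k\rho\,m_j$ to $m_j$. Ordinary buyers contribute at least $(1-\gamma)m_j$, and this is at most their contribution to the type's expected utility at prices $c$. Summing over the at most $k$ items of each type gives
\begin{equation}\label{eq:rare}
\tot{\ind{\text{not ordinary}}\sum_{j:\,\omega_j>\rho}(v_j-c_j)^+}\le\frac{\gamma}{1-\gamma}\,U^\circ(c).
\end{equation}

Now consider any type-dependent prices. Their profit is at most $C^\dagger(c)+\tot{p(X)-c(X)}$. The ordinary buyers contribute at most $U^\circ(c)$ to the second term. By subadditivity, any buyer who purchases $j$ has $p_j\le v_j$, so \eqref{eq:rare} bounds the contribution of the non-tail items bought by the remaining buyers. If a type buys $j$ as a tail item with probability $z>0$, then $z\le\rho$ and $p_j\le Q_j(z)$. Such purchases contribute at most $n(j)r_j(c_j)$ in total. Therefore
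\[
\pi^{disc}\le C^\dagger(c)+\frac{U^\circ(c)}{1-\gamma}+\sum_jn(j)r_j(c_j).
\]
Let $c^\circ$ be equilibrium prices for the ordinary buyers, and take $c_j=\max\{c_j^\circ,c_j'\}$. The functions $U^\circ$ and $r_j$ are non-increasing, and $C^\dagger(c)\le C^\dagger(c^\circ)+C^\dagger(c')$. The claim follows from Lemma~\ref{lem:dual} and $W^\circ=U^\circ(c^\circ)+C^\dagger(c^\circ)$.
\end{proof}

With zero costs we can use a stronger benchmark. Let $\pi^{mech}$ be the optimum revenue when each type is offered its own menu of lotteries over sets, at non-negative prices. A buyer selects one entry or leaves.

\begin{lemma}\label{lem:mech}
If all costs are zero, then $\pi^{mech}\le\frac{1+\gamma}{1-\gamma}W^\circ+3G$.
\end{lemma}
\begin{proof}
Here $W^\circ=U^\circ(0)$ and $G_j=n(j)r_j(0)$. Ordinary buyers pay at most $W^\circ$ in total. Consider another buyer, let $j$ be her most valuable tail item, and let $\eta=\sum_{j'\neq j}v_{j'}$. A lottery that contains $j$ with probability $x$ is worth between $xv_j$ and $xv_j+\eta$ to her.

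Record each entry of her type's menu, including the option of leaving, as a pair $(x,q)$, where $q$ is its price. Let $(x',q')$ maximize $xv_j-q/2$ over the closure of this set, with the choice depending only on $v_j$. If the buyer actually selects $(x,q)$, then
\[
xv_j+\eta-q\ge x'v_j-q'\qquad\text{and}\qquad x'v_j-q'/2\ge xv_j-q/2 .
\]
Adding these gives $q\le q'+2\eta$. The quantity $q'/2\ge0$ is the payment in a truthful, individually rational single-item mechanism. A posted price is optimal for one item~\cite{M81}. Applying this to the distribution conditioned on $\omega_j\le\rho$ gives $\E[q'\ind{\omega_j\le\rho}]\le2r_j(0)$. The terms $q'$ therefore total at most $2G$.

By \eqref{eq:rare}, the non-tail items contribute at most $\gamma W^\circ/(1-\gamma)$ to the total of $\eta$. A tail item $j'$ contributes only if another tail item $j$ has $v_j\ge v_{j'}$. We have $w\Pr[\omega_j\le\rho,\ v_j\ge w]\le r_j(0)$ for every $w$. By pairwise independence, the expected contribution of $j'$ is thus at most $\rho\sum_{j\in S_i}r_j(0)$. These contributions total at most $k\rho G\le G/2$. Adding the bounds proves the lemma.
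\end{proof}

\begin{theorem}\label{thm:sub}
Algorithm~\ref{alg:sub} returns an envy-free solution whose profit is within a factor $(2+o(1))\ln k$ of $\pi^{disc}$, and hence of $\pi^{opt}$. If all costs are zero, the same holds for $\pi^{mech}$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:disc} and~\ref{lem:mech}, either benchmark is at most $\frac{1+\gamma}{1-\gamma}W^\circ+3G$. Since $\gamma\le1/2$, Lemmas~\ref{lem:tail} and~\ref{lem:core} bound this by
\begin{equation}\label{eq:comb}
12\,\pi_0+\frac{1+\gamma}{1-\gamma}\,\gamma\sum_{s=1}^N\pi_s .
\end{equation}
The coefficients in \eqref{eq:comb} sum to $(2+o(1))\ln k$.
\end{proof}

\section{Revenue and Welfare for Constrained Additive Buyers}\label{sec:mhr}

We now assume that type $i$ has a downward-closed family $\mathcal F_i$ of subsets of $S_i$ that contains all singletons, and that
\[
v(X)=\max_{Y\subseteq X,\ Y\in\mathcal F_i}\ \sum_{j\in Y}v_j .
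\]
The values of a buyer are mutually independent, and their distributions may depend on her type. Write $x_{ij}(p)=\Pr_i[v_j\ge p]$. Fix an equilibrium $(c,X^*)$ for the true costs. We consider two conditions on demand.

\medskip\noindent\textbf{MHR.} Each distribution is atomless, and $x_{ij}$ is log-concave. Whenever $x_{ij}(c_j)>0$, let $m_{ij}=\E_i[v_j-c_j\mid v_j>c_j]$. Let $\Delta\ge1$ bound all ratios $m_{ij}/m_{i'j}$. If the distributions depend only on the item, we may take $\Delta=1$.

\medskip\noindent\textbf{Item Peaks.} Each item has a peak $\lambda_j$ such that $v_j\le\lambda_j$, and each $x_{ij}(p)$ is a concave function of $\ln p$ on $(0,\lambda_j]$. This holds if the inverse demand curves for item $j$ are log-concave with peak $\lambda_j$. It is the assumption of~\cite{AKS15}, imposed separately on each item. (That paper uses the name MHR for log-concavity of the \emph{inverse} demand.)

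\begin{theorem}\label{thm:mhr}
For every $\beta\in(0,1]$ there is an envy-free solution with welfare at least $(1-\beta)SW^*$ and the following profit.
\begin{enumerate}
\item Under MHR, the profit is at least $(\beta-o(1))\,SW^*/\ln(\Delta\ln k)$, as $\Delta\ln k\to\infty$.
\item Under item peaks, the profit is $\Omega(\beta/\log(2/\beta))\,SW^*$. For $\beta=1$ it is at least $SW^*/12$.
\end{enumerate}
\end{theorem}

Both parts follow from one lemma. Its two conditions say that a markup of $\alpha\sigma_j$ removes little surplus, while a markup of $\Lambda\sigma_j$ removes almost all of it.

\begin{lemma}\label{lem:range}
Let $\sigma\ge0$ be a vector, and let $0<\alpha<\Lambda$, $\kappa>0$ and $\delta\ge0$. Suppose that for every type $i$ and every $j\in S_i$,
\begin{align}
\E_i\bigl[\min\{v_j,\alpha\sigma_j\}\ind{v_j\ge c_j}\bigr]&\le\kappa\,\E_i(v_j-c_j)^+,\label{eq:low}\\
\E_i(v_j-c_j-\Lambda\sigma_j)^+&\le(\delta/k)\,\E_i(v_j-c_j)^+.\label{eq:high}
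\end{align}
Let $\gamma>0$, $N=\lceil\log_{1+\gamma}(\Lambda/\alpha)\rceil$ and $t_s=\alpha(1+\gamma)^s\sigma$. Then one of the solutions $(c,X^*)$, $\mathrm{Eq}_C(t_0),\dots,\mathrm{Eq}_C(t_{N-1})$ has welfare at least $(1-\beta)SW^*$ and profit at least
\[
\frac{\beta-\kappa-\delta}{\gamma N+1}\,SW^*.
\]
\end{lemma}
\begin{proof}
We may assume that $\kappa+\delta<\beta$. Replacing each set by its best feasible subset preserves envy-freeness and optimality, so we may also assume that $X^*\in\mathcal F_i$.

Fix a type, an item $j$ and the values of the other items. The probability $\phi(v_j)$ that $j\in X^*$ is $0$ below some threshold and $1$ above it. Since $\mathcal F_i$ is downward-closed, the threshold is at least $c_j$. On $[c_j,\infty)$, the function
\[
\psi(v)=\min\{v,\alpha\sigma_j\}-\kappa(v-c_j)
\]
is concave, starts non-negative and is eventually negative. Let $v_0$ be the point at which it changes sign. Then $\psi(v)\phi(v)\le\psi(v)\phi(v_0)$ on this interval, so \eqref{eq:low} gives $\E[\psi(v_j)\phi(v_j)]\le0$. Summing over types and items,
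\[
\tot{\sum_{j\in X^*}\min\{v_j,\alpha\sigma_j\}}\le\kappa\,U(c).
\]
Deleting from $X^*$ the items with $v_j<\alpha\sigma_j$ does not increase costs. Hence
\[
W_C(t_0)\ge SW^*-\kappa\,U(c).
\]

Since singletons are feasible, \eqref{eq:high} gives $U(c+t_N)\le\delta\,U(c)$. Adding and subtracting $c\cdot y$, as in Proposition~\ref{prop:eq}, we get
\[
W_C(t_N)\le U(c+t_N)+C^\dagger(c)\le\delta\,U(c)+C^\dagger(c).
\]

Let $\Pi$ be the best profit among the listed solutions that meet the welfare requirement. The solution $(c,X^*)$ meets it, so $\Pi\ge C^\dagger(c)$. Suppose that some $s\le N$ has $W_C(t_s)<(1-\beta)SW^*$, and take the least such $s$. By Lemma~\ref{lem:step}, all earlier solutions meet the requirement, and
\[
(\beta-\kappa)SW^*\le W_C(t_0)-W_C(t_s)\le\gamma N\Pi .
\]
Otherwise all of the solutions meet it, and $(1-\kappa-\delta)U(c)\le W_C(t_0)-W_C(t_N)\le\gamma N\Pi$. Adding $C^\dagger(c)\le\Pi$ and using $SW^*=U(c)+C^\dagger(c)$ completes the proof.
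\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mhr}]
\emph{MHR.} Let $\sigma_j=\min_im_{ij}$, or $\sigma_j=0$ if no $m_{ij}$ is defined. If $x_{ij}(c_j)=0$, both conditions are trivial. Otherwise \eqref{eq:low} holds with $\kappa=\alpha$, because $\E_i(v_j-c_j)^+=m_{ij}x_{ij}(c_j)$.

Let $H(u)=\E_i(v_j-c_j-u)^+$. Under MHR, the mean excess $-H/H'$ is non-increasing~\cite{BB05}. Thus $H(u)\le e^{-u/m_{ij}}H(0)$, and \eqref{eq:high} holds with $\Lambda=\Delta\ln(k/\delta)$. Put $d=\ln(\Delta\ln k)$ and $\alpha=\gamma=\delta=1/d$. Then $\gamma N+1=(1+o(1))d$, and Lemma~\ref{lem:range} gives the claim.

\emph{Item peaks.} Let $\sigma_j=(\lambda_j-c_j)^+$. Then \eqref{eq:high} holds with $\Lambda=1$ and $\delta=0$. We claim that for $\alpha\le1/2$, condition \eqref{eq:low} holds with $\kappa=8\alpha\ln(2e/\alpha)$. This is trivial if $\sigma_j=0$.

Otherwise drop the indices, rescale so that $\lambda=1$, and put $b=(1+c)/2$ and $t=\alpha(1-c)\le b$. Concavity in $\ln p$ and $x(1)\ge0$ imply that for $0<p\le b$,
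\[
x(p)\le x(b)\,\frac{\ln(1/p)}{\ln(1/b)}\le\frac{2x(b)\ln(1/p)}{1-c}.
\]
The left side of \eqref{eq:low} equals $\int_0^tx(\max\{p,c\})\,dp$, while $\E(v-c)^+\ge(1-c)x(b)/2$. It therefore suffices to show that
\[
\frac{4}{(1-c)^2}\int_0^t\ln\frac{1}{\max\{p,c\}}\,dp\le\kappa .
\]
If $c\ge1/2$, the integrand is at most $2(1-c)$, so the left side is at most $8\alpha$. If $c<1/2$, the integral is at most $t\ln(e/t)\le\alpha(1-c)\ln(2e/\alpha)$, which again suffices.

Now apply Lemma~\ref{lem:range} with $\gamma=1$ and $\alpha=2^{-N}$. For $N=8$ we have $\kappa<1/4$, so the profit for $\beta=1$ is at least $SW^*/12$. For general $\beta$, some $N=O(\log(2/\beta))$ gives $\kappa\le\beta/2$.
\end{proof}

\section{Implementing the Pricing Rules}

When costs are linear, $C_j(y)=c_jy$, all of our prices have closed forms. Section~\ref{sec:mhr} uses the prices $c+t_s$. In Section~\ref{sec:sub} we may take $D=C$ and $a=c$ and withhold nothing, since the proof of Lemma~\ref{lem:core} then needs no deletions. The candidates become the tail pricing and
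\[
p_j=c_j+(1+\gamma)^{-s}\,(Q_j(\rho)-c_j)^+,\qquad s=1,\dots,N .
\]
Drawing a candidate with probability proportional to its coefficient in \eqref{eq:comb} attains Theorem~\ref{thm:sub} in expectation. To post these prices, the seller needs only $k$, the costs and the single-item distributions. The sets $S_i$, the masses $n_i$ and the values of bundles play no role.

For general convex costs, our guarantees are stated in terms of exact equilibria. Algorithm~\ref{alg:sub} computes $O(\log^2k)$ of them. Theorem~\ref{thm:mhr} needs $O(\log^2(\Delta\log k))$ under MHR, and $O(\log(2/\beta))$ under item peaks. Each is the convex program of Proposition~\ref{prop:eq}, which has one price variable per item. If the valuations are explicitly listed and have demand oracles, and the costs are piecewise linear, this is the usual configuration LP and can be solved in polynomial time.

\section{Matching Hardness of Approximation}\label{sec:hard}

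\begin{theorem}\label{thm:hard}
For every $\epsilon>0$ and every sufficiently large constant $k$, the following hold with zero costs.
\begin{enumerate}
\item It is NP-hard to approximate $\pi^{opt}$ within $(1-\epsilon)\ln k$ for subadditive buyers whose single-item values all equal $1$.
\item It is NP-hard to approximate $\pi^{opt}$ within $(1-\epsilon)\ln\ln k$ for unit-demand buyers whose values on $S_i$ are i.i.d.\ exponential with mean $1$.
\end{enumerate}
\end{theorem}

Both reductions start from the next lemma, which we prove in the Appendix. For a distribution $\mathcal D$ over sets, let $\mathcal D[A]$ be the probability that a set drawn from $\mathcal D$ meets $A$.

\begin{lemma}\label{lem:sets}
For every rational $\delta\in(0,1/2)$, given two explicit distributions $\mathcal P,\mathcal N$ over subsets of a ground set, with all subsets of size $\delta^{-O(1)}$, it is NP-hard to distinguish the following cases.
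\begin{itemize}
\item[] \textsc{Yes}: some $A$ has $\mathcal P[A]=1$ and $\mathcal N[A]\le\delta$.
\item[] \textsc{No}: every $A$ has $\mathcal N[A]\ge\mathcal P[A]-\delta$.
\end{itemize}
\end{lemma}

\subsection*{The Common Construction}

Fix a small rational $\gamma>0$ and a large integer $L$. Asymptotic notation refers to $L\to\infty$. Let $\delta=L^{-3}$ and $g_s=\lceil L^3(1+\gamma)^s\rceil$ for $s=1,\dots,L$. We use $h_s=g_s$ in the first reduction and $h_s=g_s\ln2$ in the second. The buyers form $L$ levels. Level $s$ has mass
\[
w_s=1/h_s-1/h_{s+1},\qquad\text{where } 1/h_{L+1}=0 .
\]
(A common rescaling makes these masses rational.) We have
\begin{equation}\label{eq:yes}
\sum_sw_sh_s\ge\sum_{s<L}\Bigl(1-\frac{g_s}{g_{s+1}}\Bigr)=(1-o(1))\frac{L\gamma}{1+\gamma}.
\end{equation}

Take $L$ disjoint copies of the ground set. The \emph{pattern} $T_s$ of a level-$s$ buyer is the union of a $\mathcal P$-set in copy $s$ and an $\mathcal N$-set in each of the copies $1,\dots,s-1$, all drawn independently. Every pattern has at most $K=L^{O(1)}$ elements.

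In the \textsc{Yes} case, let $A_s$ be the set $A$ in copy $s$. Then $T_s$ always meets $A_s$, and with probability at least $1-L^{-2}$ it meets no other $A_r$. We call such a buyer \emph{separated}.

In the \textsc{No} case, couple $T_s$ and $T_{s+1}$ so that they agree in the first $s-1$ copies. For any set of elements, the probability that $T_{s+1}$ meets it is then at least the probability that $T_s$ does, minus $\delta$. Integrating over level sets, we find that every function $\varphi$ from elements to $[0,h_{s+1}]$ satisfies
\begin{equation}\label{eq:dom}
\E\max_{o\in T_{s+1}}\varphi(o)\ge\E\max_{o\in T_s}\varphi(o)-\delta h_{s+1}.
\end{equation}
We combine this with a discrete form of Myerson's argument~\cite{M81}.

\begin{lemma}\label{lem:tele}
Let $P_s$ be the expected payment of a level-$s$ buyer. Suppose that there are $x_s\in[0,1]$, $u_s\ge0$ and $e_s=O(h_s/L^2)$ such that
\begin{align}
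P_s&\le h_sx_s-u_s+e_s &&(s\le L),\label{eq:pay}\\
u_{s+1}&\ge u_s+(h_{s+1}-h_s)x_s-e_s &&(s<L).\label{eq:ic}
\end{align}
Then the total revenue is at most $1+O(1/L)$.
\end{lemma}
\begin{proof}
The levels above $s$ have mass $1/h_{s+1}$, so \eqref{eq:ic} gives
\[
\sum_sw_su_s\ge\sum_{s<L}\frac{(h_{s+1}-h_s)x_s-e_s}{h_{s+1}}
=\sum_{s<L}\Bigl(w_sh_sx_s-\frac{e_s}{h_{s+1}}\Bigr).
\]
Substituting into \eqref{eq:pay} yields $\sum_sw_sP_s\le x_L+\sum_se_s/h_s$.
\end{proof}

\subsection*{Subadditive Buyers}

Replace each element $o$ by a set $I_o$ of $M=g_L$ items. A level-$s$ buyer with pattern $T$ considers the items in $\bigcup_{o\in T}I_o$. Her value for a non-empty set is
\[
v(X)=\max\Bigl\{1,\ \frac{h_s}{M}\max_{o\in T}|X\cap I_o|\Bigr\}.
\]
This valuation is monotone and subadditive, and every single item has value $1$.

In the \textsc{Yes} case, price each item of $I_o$ at $(h_s-1)/M$ for $o\in A_s$, and withhold all other items. A separated level-$s$ buyer maximizes her utility by buying one whole set $I_o$, and pays $h_s-1$. The revenue is at least $(1-o(1))\sum_sw_sh_s$.

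In the \textsc{No} case, fix any envy-free solution. For a level-$s$ buyer who receives $X$, let $u$ be her utility and let $x=\max_o|X\cap I_o|/M$. Let $u_s$ and $x_s$ be their expectations. Since $v(X)\le h_sx+1$, inequality \eqref{eq:pay} holds with error $1$. Now define
\[
\varphi(o)=\max_{Y\subseteq I_o}\bigl(h_{s+1}|Y|/M-p(Y)\bigr)\in[0,h_{s+1}].
\]
A level-$(s+1)$ buyer has utility at least $\max_{o\in T_{s+1}}\varphi(o)$. For a level-$s$ buyer,
\[
\max_{o\in T_s}\varphi(o)\ge h_{s+1}x-p(X)\ge u+(h_{s+1}-h_s)x-1 .
\]
By \eqref{eq:dom}, inequality \eqref{eq:ic} holds with error $1+\delta h_{s+1}$. Lemma~\ref{lem:tele} bounds the revenue by $1+o(1)$.

\subsection*{Unit-Demand Buyers with Exponential Values}

Replace each element $o$ by the items $(o,a)$ for $1\le a\le2^{g_L}$. For each $s$, divide this range into consecutive blocks of size $2^{g_s}=e^{h_s}$. A level-$s$ type consists of a pattern $T$ and an independent uniformly random block $J$ of that size. It considers the items in $T\times J$.

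In the \textsc{Yes} case, price the items $(o,a)$ with $o\in A_s$ at $h_s-\ln(1/\delta)$, and withhold all others. A separated level-$s$ buyer is offered at least $e^{h_s}$ items, all at this price. She buys one with probability at least $1-e^{-1/\delta}$. The revenue is again at least $(1-o(1))\sum_sw_sh_s$.

In the \textsc{No} case, fix any prices. For a type with item set $S$, let $Z=\sum_{j\in S}e^{-p_j}$. Write $\ln^+Z=\max\{0,\ln Z\}$. Taking expectations over the level-$s$ types, define
\[
u_s=\E\ln^+Z,\qquad x_s=\Pr[Z\ge\delta].
\]

We first prove \eqref{eq:pay}. A type buys with probability at most $Z$, so a level-$s$ buyer buys with probability at most $x_s+\delta$. Since $|S|\le Ke^{h_s}$,
\[
\E\Bigl(\max_{j\in S}v_j-h_s\Bigr)^+\le\int_0^\infty\min\{1,Ke^{-y}\}\,dy=\ln K+1 .
\]
Her utility exceeds $y\ge0$ with probability at least $1-\exp(-Ze^{-y})$. Integrating over $[0,\ln^+Z]$ shows that her expected utility is at least $\ln^+Z-1$. Payment equals value minus utility, and so
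\[
P_s\le h_sx_s-u_s+\delta h_s+\ln K+2 .
\]

To prove \eqref{eq:ic}, let $d=h_{s+1}-h_s$ and $\ell=\ln(K/\delta)$. Draw the level-$s$ block $J$ by first drawing a level-$(s+1)$ block $J'$ and then one of its $e^d$ sub-blocks. Given $J'$, put
\[
\Phi(o)=\sum_{a\in J'}e^{-p_{(o,a)}},\qquad\varphi(o)=\ln^+\Phi(o)\in[0,h_{s+1}].
\]
The level-$(s+1)$ type $(T_{s+1},J')$ has $\ln^+Z\ge\max_{o\in T_{s+1}}\varphi(o)$. For the level-$s$ type, we have $\E[Z\mid T_s,J']\le Ke^{-d}\max_{o\in T_s}\Phi(o)$. By Markov's inequality, $\max_{o\in T_s}\Phi(o)\ge Ze^{d-\ell}$ with probability at least $1-\delta$. On this event, checking the cases $Z\ge1$, $\delta\le Z<1$ and $Z<\delta$ gives
\[
\max_{o\in T_s}\varphi(o)\ge\ln^+Z+d\,\ind{Z\ge\delta}-2\ell .
\]
The left side is always non-negative, and the right side is always at most $h_{s+1}$. Taking expectations and applying \eqref{eq:dom} for each $J'$, we obtain
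\[
u_{s+1}\ge u_s+d\,x_s-2\ell-2\delta h_{s+1}.
\]
Since $\ell=O(\log L)$ and $h_s=\Omega(L^3)$, both errors are $O(h_s/L^2)$. Lemma~\ref{lem:tele} bounds the revenue by $1+o(1)$.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
For fixed $L$, both reductions run in polynomial time. By \eqref{eq:yes}, each creates a gap of $(1-o(1))L\gamma/(1+\gamma)$. The item sets have size at most $Kg_L$ in the first reduction and $K2^{g_L}$ in the second. Both $\ln(Kg_L)$ and $\ln\ln(K2^{g_L})$ are at most $L\gamma+O(\log L)$. Given $k$, choose the largest $L$ for which the relevant size bound is at most $k$. Then $L\gamma$ is at least $(1-o(1))\ln k$ or $(1-o(1))\ln\ln k$, respectively. Taking $\gamma<\epsilon/2$ proves the theorem.
\end{proof}

\section{Conclusion}

Arbitrary overlaps between buyers' interests cost far less than the worst case suggests, provided that values vary independently across items. The price is $\Theta(\log k)$ for subadditive buyers, $(1+o(1))\ln\ln k$ for constrained additive buyers with MHR values, and a constant under item peaks. Convex production costs do not change these orders of growth.

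Some questions remain open. We have not determined the leading constant for subadditive buyers, which lies between $1$ and $2$, and we have not optimized the constant $12$. Our comparison with lottery menus is proved only for zero costs. None of our results covers complementary items.

\appendix
\section{Proofs from Section~\ref{sec:hard}}

A Label Cover instance consists of a biregular bipartite graph $(V_1,V_2,E)$, label sets $\Sigma_1$ and $\Sigma_2$, and a map $f_{uv}:\Sigma_1\to\Sigma_2$ for each edge. A labeling satisfies the edge $uv$ if $f_{uv}$ sends the label of $u$ to the label of $v$. For every $\xi\in(0,1/2)$, it is NP-hard to distinguish instances in which all edges can be satisfied from instances in which at most a $\xi$ fraction can, with label sets of size $\xi^{-O(1)}$~\cite{ALMSS98,R98,F98}.

\begin{proof}[Proof of Lemma~\ref{lem:sets}]
Set
\[
t=\Bigl\lceil\frac{16}{\delta}\ln\frac1\delta\Bigr\rceil,\qquad
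b=\frac\delta t,\qquad
r=\Bigl\lceil\frac4{b\delta}\Bigr\rceil,\qquad
\xi=\frac{b\delta^2}{64}.
\]
The ground set is $V_1\times\Sigma_1$. A $\mathcal P$-set is $\{u\}\times\Sigma_1$ for a uniformly random $u\in V_1$.

To draw a \emph{test}, choose a uniformly random $v\in V_2$ and $r$ independent uniformly random neighbors $u_1,\dots,u_r$. Choose $B\subseteq\Sigma_2$ by including each label independently with probability $b$. The test is the set
\[
\{(u_i,a):1\le i\le r,\ f_{u_iv}(a)\in B\}.
\]
An $\mathcal N$-set is the union of $t$ independent tests. All sets have size at most $tr|\Sigma_1|=\delta^{-O(1)}$. For fixed $\delta$, both distributions can be listed in polynomial time.

Suppose that some labeling satisfies every edge, and let $A$ consist of the vertices of $V_1$ paired with their labels. Then $\mathcal P[A]=1$. A test meets $A$ exactly when the label of $v$ lies in $B$, so $\mathcal N[A]\le tb=\delta$.

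Now suppose that no labeling satisfies more than a $\xi$ fraction of the edges. It suffices to show that $\mathcal P[A]\ge\delta$ implies $\mathcal N[A]\ge1-\delta$. For each $u$ whose $\mathcal P$-set meets $A$, fix a label $a_u$ with $(u,a_u)\in A$. For $v\in V_2$ and $a'\in\Sigma_2$, let $\mu_v(a')$ be the fraction of the neighbors $u$ of $v$ for which $a_u$ is defined and $f_{uv}(a_u)=a'$. By regularity and soundness,
\[
\E_v\,\mu_v(\Sigma_2)\ge\delta,\qquad\E_v\max_{a'}\mu_v(a')\le\xi .
\]
Hence at least a $\delta/2-\delta/4=\delta/4$ fraction of the vertices $v$ have both $\mu_v(\Sigma_2)\ge\delta/2$ and $\max_{a'}\mu_v(a')\le4\xi/\delta$.

For such a vertex, $\mu_v(B)$ has mean $b\mu_v(\Sigma_2)$ and variance at most $b\mu_v(\Sigma_2)\cdot4\xi/\delta$. By Chebyshev's inequality, it is less than half of its mean with probability at most $32\xi/(b\delta^2)=1/2$. Otherwise $\mu_v(B)\ge b\delta/4$, and the test meets $A$ with probability at least $1-(1-b\delta/4)^r\ge1/2$.

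A single test therefore meets $A$ with probability at least $\delta/16$, and
\[
\mathcal N[A]\ge1-(1-\delta/16)^t\ge1-\delta .\qedhere
\]
\end{proof}

\end{document}
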